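\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,esint,hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\sq}[1]{\big\|#1\big\|_{L^p(\ell^2)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Gradient bounds for the Kakeya maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal operator $\mc K$ over all rectangles in the plane is unbounded on $L^p$ for every finite $p$. We prove that the map $f\mapsto\nabla\mc Kf$ is nevertheless bounded and continuous from $W^{1,p}(\R^2)$ to $L^p(\R^2)$ for $2<p<\infty$. The same holds for every translation invariant maximal operator over planar convex bodies, and in this generality the range of $p$ is sharp. For all $d\ge 2$ and $1<p<\infty$, $p\neq2$, we determine which families of convex bodies in $\R^d$, closed under rigid motions, admit a gradient bound: the bodies may have one thin direction if $p>2$, and none if $p<2$.
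\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let
$$Mf(x)=\sup_{r>0}\fint_{B_r(x)}|f(y)|\,\d y$$
be the Hardy-Littlewood maximal function of $f\in L^1_{\rm loc}(\R^d)$. In 1997 Kinnunen \cite{Ki} proved that $|\nabla Mf|\le M|\nabla f|$, and deduced that
\begin{equation}\label{Kin}
\|\nabla Mf\|_{p}\lesssim\|\nabla f\|_{p}\qquad\big(f\in W^{1,p}(\R^d)\big)
\end{equation}
for $1<p\le\infty$. The same conclusion holds for any translation invariant maximal operator that is bounded on $L^p$; see \cite{HO}. Luiro \cite{Lu1} later showed that $M$ is continuous on $W^{1,p}(\R^d)$ for $1<p<\infty$, again by way of the $L^p$ bound.

Much of the subsequent theory asks whether the $L^p$ bound is really needed. The main test case has been $p=1$, proposed by Haj\l asz and Onninen \cite{HO}. There \eqref{Kin} was proved on the line in \cite{Ta,AP,Ku}, for uncentered balls and radial functions in \cite{Lu2}, and for uncentered cubes in \cite{We}. Continuity for the uncentered operator was obtained by Carneiro, Madrid and Pierce \cite{CMP} on the line, and by Carneiro, Gonz\'alez-Riquelme and Madrid \cite{CGM} for radial functions. Very recently, a preprint of OpenAI \cite{OA} established the centered bound in the plane, and Long \cite{Lo} obtained both the bound and the continuity in every dimension. Haj\l asz and Liu \cite{HL} considered a similar question for the spherical maximal operator below its $L^p$ range.

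Each of these operators is bounded on $L^q$ for large $q$. Here we show that boundedness and continuity at the gradient level persist for operators that are bounded on no $L^q$ with $q<\infty$.

\subsection{The Kakeya maximal operator: a model case}
For $f\in L^1_{\rm loc}(\R^2)$ let
$$\mc Kf(x)=\sup_{R\ni x}\fint_R|f(y)|\,\d y,$$
where $R$ ranges over rectangles of every size, eccentricity and orientation. By the constructions of Besicovitch and Nikodym, $\mc K$ is unbounded on $L^p$ for all $p<\infty$, and the associated differentiation theorem fails even for characteristic functions; see \cite[Chapter X]{St}.

\begin{theorem}\label{Thm1}
Let $2<p<\infty$. For $f\in W^{1,p}(\R^2)$, the function $\mc Kf$ is weakly differentiable and
$$\|\nabla\mc Kf\|_p\lesssim_p\|\nabla f\|_p.$$
Moreover, the map $f\mapsto\nabla\mc Kf$ is continuous from $W^{1,p}(\R^2)$ to $L^p(\R^2)$.
\end{theorem}

Let us compare this with the closest earlier work. Aimar, Forzani and Naibo \cite{AFN} and Murcko \cite{Mu} showed that rectangles differentiate the integrals of suitable Besov functions. These results use the smoothness of $f$ to control the size of the averages, and do not give a gradient bound. Lacey and Li \cite{LL} found that directional operators are bounded on $L^p$, $p>2$, for functions with spectrum in one annulus. Bakas, Di Plinio, Parissis and Roncal \cite{BDPR} treated hyperplanes in $\R^d$. The annuli cannot be added up in $L^p$, precisely because of Besicovitch sets.

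Our main point is that the annuli can be added up for the gradient of a supremum. The proof has three steps.
\begin{enumerate}
\item[(1)] A supremum inherits lower bounds on second differences; this is the familiar principle of semiconvexity. In Section \ref{S3} we show that such one-sided bounds, measured in a square function norm, control the whole derivative.
\item[(2)] In Section \ref{S4} we prove a single annulus estimate, in the spirit of \cite{LL,BDPR}, for the rough averages that we need.
\item[(3)] In Section \ref{S5} we use positivity to turn it into a square function estimate. For planar averages at a single scale, an estimate of this kind is due to Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}.
\end{enumerate}
The steps are combined in Section \ref{S6}. The argument tolerates weights in frequency, and this yields the continuity.

\subsection{Convex bodies in all dimensions}
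For a convex body $C\subset\R^d$, let $a_1(C)\ge\dots\ge a_d(C)>0$ be the semiaxes of its John ellipsoid. Given a non-empty family $\mc B$ of convex bodies containing the origin, put
$$M_{\mc B}f(x)=\sup_{C\in\mc B}\fint_{x+C}|f(y)|\,\d y.$$

\begin{theorem}\label{Thm2}
Let $d\ge2$ and $2<p<\infty$. Assume that $a_1(C)\le\Lambda\,a_{d-1}(C)$ for all $C\in\mc B$. For $f\in W^{1,p}(\R^d)$, the function $M_{\mc B}f$ is weakly differentiable and
\begin{equation}\label{main}
\|\nabla M_{\mc B}f\|_p\le A\,\|\nabla f\|_p,
\end{equation}
with $A=A(d,p,\Lambda)$. The map $f\mapsto\nabla M_{\mc B}f$ is continuous from $W^{1,p}(\R^d)$ to $L^p(\R^d)$.
\end{theorem}

In the plane the hypothesis always holds with $\Lambda=1$, so Theorem \ref{Thm2} contains Theorem \ref{Thm1}. In \S\ref{S71} we give a planar family for which \eqref{main} fails for all $1\le p\le2$.

The hypothesis on the axes is also necessary. Call $\mc B$ \emph{isotropic} if every congruent copy of a member of $\mc B$ that contains the origin belongs to $\mc B$.

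\begin{theorem}\label{Thm3}
Let $d\ge2$ and let $\mc B$ be isotropic.
\begin{enumerate}
\item[(i)] If $2<p<\infty$, then \eqref{main} holds for some $A$ if and only if $\sup_{\mc B}a_1/a_{d-1}<\infty$.
\item[(ii)] If $1<p<2$, then \eqref{main} holds for some $A$ if and only if $\sup_{\mc B}a_1/a_d<\infty$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{S72}. In particular, Theorem \ref{Thm1} is false for $1<p<2$, and its analogue for all boxes in $\R^d$, $d\ge3$, is false as well. We do not know whether the gradient bound for $\mc K$ holds at $p=2$.

\subsection{A word on notation}
Functions are real-valued, and $\fint$ denotes an average. Implicit constants may depend on $d$, $\Lambda$ and the exponents; further dependence is shown by subscripts. For a finite measure $\mu$ we write $\mu g(x)=\int g(x+y)\,\d\mu(y)$. We put $\sq{g_k}=\|(\sum_k|g_k|^2)^{1/2}\|_p$. The maximal operator in the variable $x_1$ is $M_1$, and $\sigma$ is surface measure on a hyperplane.

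\section{Preliminaries}

\subsection{Frequency decompositions}
Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le k}$ and $Q_{\le k}$ be the Fourier multipliers with symbols $\chi(2^{-k}|\xi|)$ and $\chi(2^{-k}\xi_1)$. Put $P_k=P_{\le k}-P_{\le k-1}$ and $Q_k=Q_{\le k}-Q_{\le k-1}$. Fix also a radial Schwartz function $K$ such that $\widehat K=1$ on $\{\frac12\le|\xi|\le2\}$ and $\widehat K$ is supported in $\{\frac14\le|\xi|\le4\}$. Let $K_k=2^{kd}K(2^k\cdot)$.

We use three classical results, valid for $1<p<\infty$; see \cite{St,Tr}.
\begin{itemize}
\item (Littlewood-Paley) We have $g=\sum_kP_kg$ in $L^p$ and, for $I\subset\Z$,
$$\Big\|\sum_{k\in I}P_kg\Big\|_p\lesssim\sq{(P_kg)_{k\in I}}\lesssim\|g\|_p.$$
The same holds for $Q_k$.
\item (Fefferman-Stein) We have $\sq{Mg_k}\lesssim\sq{g_k}$, and likewise for $M_1$.
\item (Peetre) If $g\in L^p$ has spectrum in $\{|\xi|\le2^{k+1}\}$, then $|g(y)|\lesssim(1+2^k|x-y|)^dMg(x)$.
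\end{itemize}

\subsection{Flat measures}
Let $H$ be a hyperplane through the origin. We call $\nu=\psi\,\d\sigma|_H$ \emph{flat}, of radius $r$, if $\psi$ vanishes for $|y|>r$ and has total variation at most $r^{1-d}$ on every line of $H$. This class is invariant under rotations and dilations. Integrating over parallel lines we get
\begin{equation}\label{flat}
\|\psi\|_\infty\le r^{1-d},\qquad\|\psi\|_{L^1(H)}\lesssim1,\qquad\|\psi(\cdot+h)-\psi\|_{L^1(H)}\lesssim|h|/r\quad(h\in H).
\end{equation}

\begin{lemma}[Slicing]\label{slice}
Let $C$ be a convex body with $0\in C$ and $a_1(C)\le\Lambda a_{d-1}(C)$. If $g$ is bounded and continuous, then
$$\Big|\fint_{x+C}g\Big|\lesssim\sup_{\nu\ {\rm flat}}|\nu g(x)|.$$
\end{lemma}

\begin{proof}
In polar coordinates, the average over $x+C$ is an average of the quantities
\begin{equation}\label{polar}
\frac{d}{r^d}\int_0^rg(x+sv)\,s^{d-1}\,\d s\qquad(|v|=1,\ r>0).
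\end{equation}
If $d=2$, each of these equals $4\nu g(x)$ for a flat $\nu$, and we are done.

Let $d\ge3$ and write $y=(y',y_d)$. After a rotation and a dilation, $C\subset\{|y'|\le1,\ |y_d|\le w\}$ and $|C|\gtrsim w$ for some $0<w\le1$. Let $\kappa\in\R^{d-1}$ be a random vector with density $c\,(1+|\kappa|^2)^{-d/2}$. Then $\kappa\cdot y'$ has the Cauchy density $s\mapsto\pi^{-1}|y'|/(|y'|^2+s^2)$. With $H_\kappa=\{y_d=w\,\kappa\cdot y'\}$, Fubini's theorem gives
$$\int_Cg(x+y)\,\d y=\pi w\ \mathbb E\int_{H_\kappa}g(x+y)\,\psi_\kappa(y)\,\d\sigma(y),\qquad
\psi_\kappa=\mathbf 1_C\,\frac{|y'|^2+(\kappa\cdot y')^2}{|y'|\,(1+w^2|\kappa|^2)^{1/2}}.$$
On $C\cap H_\kappa$ the numerator is at most $2$ and the denominator is at least $|y|$. A line of $H_\kappa$ meets $C$ in an interval, on which $\psi_\kappa^2$ is a rational function of degree at most $4$. Hence $\psi_\kappa\mathbf 1_{\{r/2<|y|\le r\}}$ has variation $O(1/r)$ on each line, so it is $O(r^{d-2})$ times a flat density. Sum over dyadic $r\le2$.
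\end{proof}

\section{One-sided control of the derivative}\label{S3}

Let $R_j$ be convolution in the variable $x_1$ with the probability density $2^{j-1}e^{-2^j|t|}$. Thus $R_j=(I-4^{-j}\partial_1^2)^{-1}$ and $|R_jg|\le M_1g$. Our second differences are
$$D_j=2^j(R_j-I)=2^{-j}R_j\,\partial_1^2 .$$
Fix $2<p<\infty$. A \emph{slow weight} is a bounded positive sequence $(w_j)_{j\in\Z}$ with $w_j\le w_{j+1}\le2^{1/(4p)}w_j$. All constants below are independent of the weight.

\begin{proposition}[One-sided control]\label{onesided}
Let $u\in W^{1,p}(\R^d)$, and suppose that $D_ju\ge v_j$ a.e.\ for every $j\in\Z$. For every slow weight,
$$\sq{w_jQ_j\partial_1u}\lesssim\sq{w_jv_j}.$$
\end{proposition}

\begin{proof}
Call the two sides $X$ and $Y$. We have $X<\infty$, and we may assume that $Y<\infty$. Comparing symbols on the support of $Q_k$, we find
$$|Q_k\partial_1u|\lesssim M_1(R_kD_ku)\qquad{\rm and}\qquad|D_jQ_ku|\lesssim2^{-|j-k|}M_1(Q_k\partial_1u).$$
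By the Fefferman-Stein inequality,
\begin{equation}\label{equiv}
X\lesssim\sq{w_jR_jD_ju}\qquad{\rm and}\qquad\sq{w_jD_ju}\lesssim X.
\end{equation}

Let $n\ge1$, and put
$$h_j=w_j(D_ju-v_j)\ge0,\qquad a_j=R_jh_j,\qquad b_j=R_{j-n}h_j.$$
Smoothing a second difference gains a power: $R_{j-n}D_j=2^{-n}R_jD_{j-n}$. Therefore \eqref{equiv} gives
\begin{equation}\label{ab}
X\lesssim\sq{a_j}+Y\qquad{\rm and}\qquad\sq{b_j}\lesssim2^{-n+n/(4p)}X+Y.
\end{equation}
We claim that, since $h_j\ge0$, undoing the smoothing costs less than that gain:
\begin{equation}\label{undo}
\sq{a_j}\lesssim2^{n-n/(2p)}\sq{b_j}.
\end{equation}

Let $A_j$ be the average in the variable $x_1$ over the centered interval of radius $2^{n-j}$. Comparing kernels, we have
$$a_j\le2^nb_j,\qquad b_j(x+te_1)\le e^{2^{j-n}|t|}\,b_j(x),\qquad A_ja_j\le e\,R_{j-n}a_j=e\,R_jb_j\le2e\,b_j.$$
Hence $A_j(a_j^{2p})\lesssim2^{n(2p-1)}b_j^{2p}$. For $g\ge0$, H\"older's inequality now gives
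$$\int a_j^2g=\int A_j(a_j^2g)\le\int\big(A_j(a_j^{2p})\big)^{1/p}\big(A_j(g^{p'})\big)^{1/p'}\lesssim2^{2n-n/p}\int b_j^2\,\big(M_1(g^{p'})\big)^{1/p'}.$$
Since $p'<(p/2)'$, the last factor is bounded in $L^{(p/2)'}$ by a multiple of $\|g\|_{(p/2)'}$. Summing in $j$ and using duality we obtain \eqref{undo}.

From \eqref{ab} and \eqref{undo} we get $X\lesssim2^{-n/(4p)}X+2^nY$, with a constant independent of $n$. Choose $n$ large and absorb the first term.
\end{proof}

\section{A single annulus}\label{S4}

\begin{proposition}[Single annulus]\label{annulus}
For $2<q<\infty$ and $k\in\Z$,
$$\Big\|\sup_{\nu\ {\rm flat}}|\nu(K_k*g)|\Big\|_q\lesssim\|g\|_q.$$
\end{proposition}

By dilation we take $k=0$. The selection and almost orthogonality arguments below follow a standard pattern of time-frequency analysis \cite{LT,LL}.

\subsection{Plates}
For a unit vector $\theta$ let $\pi_\theta$ be the projection onto $\theta^\perp$. The sine of the angle, $\rho(\theta,\theta')=|\pi_\theta\theta'|$, satisfies the triangle inequality. For $z\in\R^d$ and dyadic $\ell\ge2^{-4}$, define the \emph{plate}
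$$P=P(z,\theta,\ell)=\{x:\|x-z\|_P\le1\},\qquad\|y\|_P=\max\big\{|\pi_\theta y|/\ell,\ |y\cdot\theta|\big\}.$$
We denote by $cP$ its concentric dilate. If $P'=P(z',\theta',\ell')$ satisfies
\begin{equation}\label{compat}
\ell'\le\ell\qquad{\rm and}\qquad\rho(\theta,\theta')\le a/\ell',
\end{equation}
then $|y|\lesssim\ell'\|y\|_{P'}$ and $|y\cdot\theta|\le(1+a)\|y\|_{P'}$, so that
\begin{equation}\label{norms}
\|y\|_P\lesssim_a\|y\|_{P'}.
\end{equation}
Write $P'\preceq_aP$ if \eqref{compat} holds and $P\cap P'\neq\emptyset$. In this case $P'\subset c_aP$ for a constant $c_a$.

\begin{lemma}[Selection]\label{select}
Let $a\ge1$. Any collection of plates with bounded $\ell$ has a countable subcollection $\mc P$ such that:
\begin{enumerate}
\item[(a)] every plate $P'$ of the collection satisfies $P'\preceq_aP$ for some $P\in\mc P$;
\item[(b)] for every $\theta_0$, the plates $P(z,\theta,\ell)\in\mc P$ with $\rho(\theta,\theta_0)\le a/(2\ell)$ are pairwise disjoint.
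\end{enumerate}
\end{lemma}

\begin{proof}
Go through the finitely many values of $\ell$ in decreasing order. At each value add a maximal set of plates, subject to no two selected plates being related by $\preceq_a$. Maximality gives (a). Two plates as in (b) satisfy \eqref{compat} in some order, so they cannot meet. Countability follows from (b).
\end{proof}

By scaling, the lemma also applies to the dilates $cP$ with a fixed $c$, with the same constant $c_a$.

\subsection{Large coefficients}
Fix a smooth radial function $\beta$ on $\R^{d-1}$ supported in the unit ball. Define $\phi_{\theta,\ell}$ by $\widehat\phi_{\theta,\ell}(\xi)=\widehat K(\xi)\beta(\ell\pi_\theta\xi)$. For $P=P(z,\theta,\ell)$, the function $\phi_P=\phi_{\theta,\ell}(\cdot-z)$ satisfies
\begin{equation}\label{decay}
|\phi_P(x)|\lesssim|P|^{-1}(1+\|x-z\|_P)^{-2d-2}.
\end{equation}
Given $g\in L^2$, an integer $m\ge0$ and $\lambda>0$, put
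$$E_\lambda(x,\theta,\ell)=\big\{y\in x+\theta^\perp:\ |y-x|\le2^{m+1}\ell,\ \ |g*\phi_{\theta,\ell}(y)|>\lambda\big\}.$$

\begin{lemma}[Density]\label{density}
Let $\eta>0$. Outside a set of measure $O(2^m\eta^{-1}\lambda^{-2}\|g\|_2^2)$ we have
$$\sigma\big(E_\lambda(x,\theta,\ell)\big)\le\eta\,(2^m\ell)^{d-1}\qquad\text{for all }\theta\text{ and }\ell.$$
\end{lemma}

\begin{proof}
{\it Step} 1. The plates with $|\langle g,\phi_P\rangle|>\lambda$ have bounded $\ell$, because $\|\phi_P\|_2\lesssim|P|^{-1/2}$. Select $\mc P$ among them, with $a=16$. We claim that
\begin{equation}\label{bessel}
\sum_{P\in\mc P}|P|\lesssim\lambda^{-2}\|g\|_2^2.
\end{equation}
On the spectrum of $\phi_P$ we have $\rho(\xi/|\xi|,\theta)\le4/\ell$. Fix $P\in\mc P$ and consider the $P'\in\mc P$ with $\ell'\le\ell$ and $\langle\phi_P,\phi_{P'}\rangle\neq0$. They satisfy $\rho(\theta',\theta)\le8/\ell'$, so they are pairwise disjoint. By \eqref{norms} and \eqref{decay},
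$$\sum_{P'}|P|\,|P'|\,|\langle\phi_P,\phi_{P'}\rangle|\lesssim\sum_{P'}\int_{P'}(1+\|x-z\|_P)^{-d-1}\,\d x\lesssim|P|.$$
Thus every finite sum $F=\sum\pm|P|\phi_P$ over distinct plates of $\mc P$ satisfies $\|F\|_2^2\lesssim\sum|P|$. For a suitable choice of signs, $\lambda\sum|P|\le\langle g,F\rangle$, and \eqref{bessel} follows by the Cauchy-Schwarz inequality.

\smallskip

{\it Step} 2. Suppose that the asserted inequality fails for $(x,\theta,\ell)$. Let $V=2^{m+1}P(x,\theta,\ell)$, whose measure is comparable to $2^m(2^m\ell)^{d-1}$. For each $y\in E_\lambda(x,\theta,\ell)$ there is $P\in\mc P$ with $P(y,\theta,\ell)\preceq_{16}P$. The segment $y+[-1,1]\theta$ then lies in $V\cap c_{16}P$. Writing $\theta_P$ for the normal of $P$, we get
\begin{equation}\label{box}
\eta\,2^{-m}|V|\lesssim\sum_{P\in\mc P:\ \rho(\theta_P,\theta)\le16/\ell}|V\cap c_{16}P|.
\end{equation}
By \eqref{bessel}, these sets $V$ have bounded $\ell$. Apply Lemma \ref{select} to them with $a=32$. By (b), the selected sets whose sum \eqref{box} involves a given $P$ are pairwise disjoint. Hence the selected sets have total measure $O(2^m\eta^{-1}\sum_{\mc P}|P|)$. By (a), their $c_{32}$-dilates cover all exceptional points $x$.
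\end{proof}

\subsection{Proof of Proposition \ref{annulus}}
At the cost of a constant, we consider only dyadic radii. Radii $r<2^{-4}$ contribute $O(Mg)$, so let $\nu=\psi\,\d\sigma|_{\theta^\perp}$ have radius $r\ge2^{-4}$.

Take a smooth radial $\gamma_0$ on $\R^{d-1}$, supported in the unit ball, with $\widehat\gamma_0>0$ on the closed unit ball. Put $\gamma_m=\Delta\gamma_0$ for $m\ge1$. Define $\beta_m$, supported in the unit ball, by
$$\widehat\gamma_0(\xi)\beta_0(\xi)=\chi(2|\xi|),\qquad\widehat\gamma_m(\xi)\beta_m(\xi)=\chi(2|\xi|)-\chi(4|\xi|)\quad(m\ge1).$$
There are only two different functions $\beta_m$, both smooth and radial. With $\ell_m=2^{-m}r$ we have $\sum_{m\ge0}(\widehat\gamma_m\beta_m)(\ell_m\xi)=1$. Therefore
\begin{equation}\label{split}
\nu(K*g)(x)=\sum_{m\ge0}\int_{\theta^\perp}\psi_m(y)\,(g*\phi_{\theta,\ell_m})(x+y)\,\d\sigma(y),
\end{equation}
where $\psi_m=\psi*\ell_m^{1-d}\gamma_m(\cdot/\ell_m)$ and $\phi_{\theta,\ell_m}$ is formed with $\beta=\beta_m$. The terms with $\ell_m<2^{-4}$ vanish, by the support of $\widehat K$. Since $\gamma_m$ has mean zero for $m\ge1$, \eqref{flat} gives
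$${\rm supp}\,\psi_m\subset\{|y|\le2r\},\qquad\|\psi_m\|_\infty\lesssim r^{1-d},\qquad\|\psi_m\|_{L^1(\theta^\perp)}\lesssim2^{-m}.$$

Let $S_mg$ be the supremum over $\nu$ of the absolute value of the $m$-th term of \eqref{split}. Then $\|S_mg\|_\infty\lesssim2^{-m}\|g\|_\infty$. For $g\in L^2$, apply Lemma \ref{density} at each level $2^j\lambda$, $j\ge0$, with $\eta=2^{-m-3j/2}$. The exceptional sets have total measure $O(4^m\lambda^{-2}\|g\|_2^2)$, and outside them
$$S_mg\lesssim2^{-m}\lambda+\sum_{j\ge0}2^j\lambda\,2^{-m-3j/2}\lesssim2^{-m}\lambda.$$
So $S_m$ is of weak type $(2,2)$, uniformly in $m$. By Marcinkiewicz interpolation its norm on $L^q$ is $O(2^{-m(1-2/q)})$, and we may sum in $m$. \qed

\section{The square function}\label{S5}

Let $\mc B$ be as in Theorem \ref{Thm2}. The densities $\mathbf 1_C/|C|$, $C\in\mc B$, form a separable subset of $L^{p'}$. Choose a dense sequence, and let $\mu_1,\mu_2,\dots$ be the corresponding probability measures. Put
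$$M^*g=\sup_n|\mu_ng|,$$
so that $M_{\mc B}f=M^*|f|$ for $f\in L^p$. By Lemma \ref{slice} and Proposition \ref{annulus},
\begin{equation}\label{SA}
\|M^*(K_k*g)\|_q\lesssim\|g\|_q\qquad(2<q<\infty,\ k\in\Z).
\end{equation}
A \emph{linearization} is an operator $Lg(x)=\mu_{n(x)}g(x)$ with $n(\cdot)$ measurable. It is positive and $L1=1$.

\begin{proposition}[Square function]\label{square}
Let $2<p<\infty$, and let $g_k\in L^p$ have spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Uniformly over all linearizations,
$$\sq{Lg_k}\lesssim\sq{g_k}.$$
\end{proposition}

\begin{proof}
Fix $q>2$ with $s:=2q-2<p$. Put $T_kg=L(K_k*g)$ and $T_k^+g=L(|K_k|*g)$.

\smallskip

{\it Step} 1. We first prove a substitute for \eqref{SA} at the exponent $2$. For $g\in L^2$ and $\tau>0$,
\begin{equation}\label{L2}
\int_\Omega|T_kg|^2\lesssim\tau^{2-q}\|g\|_2^2,\qquad{\rm where}\quad\Omega=\big\{|T_kg|^2>\tau\,T_k^+(g^2)\big\}.
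\end{equation}
Let $\lambda$ be dyadic and $\Omega_\lambda=\Omega\cap\{\lambda<|T_kg|\le2\lambda\}$. On this set
$$\big|T_k(g\mathbf 1_{\{|g|>8\lambda/\tau\}})\big|\le\frac{\tau}{8\lambda}\,T_k^+(g^2)\le\frac\lambda2,$$
so the remaining part of $g$ contributes more than $\lambda/2$. By \eqref{SA},
$$\lambda^2|\Omega_\lambda|\lesssim\lambda^{2-q}\int_{\{|g|\le8\lambda/\tau\}}|g|^q.$$
Summing over $\lambda$ gives \eqref{L2}.

\smallskip

{\it Step} 2. We may assume that only finitely many $g_k$ are non-zero. Let
$$g_k^*(x)=\sup_y\frac{|g_k(y)|}{(1+2^k|x-y|)^d},\qquad G_k=\Big(\sum_{i\le k}(g_i^*)^2\Big)^{1/2},\qquad G=\sup_kG_k.$$
The inequalities of Peetre and Fefferman-Stein give $\|G\|_p\lesssim\sq{g_k}$. Split $g_k=\sum_{j\in\Z}g_{k,j}$, where $g_{k,j}=g_k\mathbf 1_{\{2^{j-1}<G_k\le2^j\}}$. Then
\begin{equation}\label{mass}
\sum_k\|g_{k,j}\|_2^2\le4^j\,\big|\{G>2^{j-1}\}\big|.
\end{equation}
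Since $G_k(x)\le(1+2^k|x-y|)^dG_k(y)$, we have for all $x,y$
$$g_{k,j}(y)^2\le(1+2^k|x-y|)^{6d}\,g_k^*(x)^2\,\min\big\{1,\,2^j/G_k(x)\big\}^4.$$
As $(g_k^*)^2=G_k^2-G_{k-1}^2$, it follows that, at every point,
$$\sum_k|K_k|*g_{k,j}^2\lesssim\int_0^\infty\min\{1,4^j/t\}^2\,\d t=2\cdot4^j.$$
Applying $L$ we obtain a constant $c_1$ such that
\begin{equation}\label{everywhere}
\sum_kT_k^+(g_{k,j}^2)\le c_14^j.
\end{equation}
Here it is essential that the same $L$ acts at all frequencies.

\smallskip

{\it Step} 3. Let $U_j=(\sum_k|T_kg_{k,j}|^2)^{1/2}$. By \eqref{everywhere} and the Cauchy-Schwarz inequality, $U_j\lesssim2^j$. Given $t>0$, put $\tau=t^2/(2c_14^j)$, and let $\Omega_{k,j}$ be the set in \eqref{L2} for $g=g_{k,j}$. Then
$$U_j^2\le\frac{t^2}2+\sum_k|T_kg_{k,j}|^2\,\mathbf 1_{\Omega_{k,j}}.$$
From \eqref{L2}, \eqref{mass} and Chebyshev's inequality we get
$$|\{U_j>t\}|\lesssim(2^j/t)^s\,\big|\{G>2^{j-1}\}\big|.$$
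Since $K_k*g_k=g_k$, the function $U=(\sum_k|Lg_k|^2)^{1/2}$ is at most $\sum_jU_j$. If $c_2$ is a large constant and $U(x)>c_22^n$, then $U_{n+i}(x)>2^n/i^2$ for some $i\ge1$. Therefore
$$\|U\|_p^p\lesssim\sum_{n\in\Z}2^{np}\sum_{i\ge1}i^{2s}\,2^{is}\,\big|\{G>2^{n+i-1}\}\big|\lesssim\|G\|_p^p\sum_{i\ge1}i^{2s}\,2^{-i(p-s)}\lesssim\|G\|_p^p.$$
This completes the proof.
\end{proof}

\section{The proof}\label{S6}

We now prove Theorem \ref{Thm2}. The map $f\mapsto|f|$ is continuous on $W^{1,p}$ and preserves $\|\nabla f\|_p$, so we consider only $f\ge0$. By symmetry it suffices to treat $\partial_1$.

\subsection{Setup}
Let $\delta_hg=g(\cdot+h)-g$. Recall that
$$\|P_{\le0}g\|_\infty\lesssim\|g\|_p,\qquad\|P_kg\|_p\lesssim2^{-k}\|\nabla g\|_p,\qquad\|\delta_hP_kg\|_p\lesssim2^k|h|\,\|g\|_p.$$
Applying \eqref{SA} on each annulus and summing, we obtain
\begin{equation}\label{crude}
\|M^*g\|_{L^\infty+L^p}\lesssim\|g\|_{W^{1,p}}\qquad{\rm and}\qquad\|M^*\delta_hg\|_p\lesssim(1+|h|)\,\|g\|_{W^{1,p}}.
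\end{equation}
In particular $u=M_{\mc B}f$ is locally integrable.

\subsection{Boundedness}
Let $u_N=\max_{n\le N}\mu_nf$. Then $u_N\in W^{1,p}$, and $u_N=Lf$ for a linearization with $n(x)\le N$. The operator $R_j$ is positive and commutes with $\mu_n$, so $R_ju_N\ge\mu_nR_jf$ for each $n\le N$. This gives the key inequality
\begin{equation}\label{key}
D_ju_N\ge LD_jf.
\end{equation}
Since $L$ involves finitely many measures, it is bounded on $L^p$, and $LD_jf=\sum_{i\in\Z}LD_jP_{j+i}f$. Using $D_j=2^j(R_j-I)$ when $j\le k$, and $D_j=2^{-j}R_j\partial_1^2$ when $j>k$, we find
$$|D_jP_kf|\lesssim2^{-|j-k|}M_1M(P_k\nabla f).$$
Let $w$ be a slow weight. For each $i$, apply Proposition \ref{square} to $g_k=w_{k-i}D_{k-i}P_kf$, and note that $w_{k-i}\le2^{|i|/2}w_k$. We get
$$\sq{w_jLD_jf}\lesssim\sum_{i\in\Z}2^{-|i|/2}\sq{w_kP_k\nabla f}.$$
By \eqref{key} and Proposition \ref{onesided}, uniformly in $N$,
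\begin{equation}\label{weighted}
\sq{w_jQ_j\partial_1u_N}\lesssim\sq{w_kP_k\nabla f}.
\end{equation}
The choice $w\equiv1$ gives $\|\partial_1u_N\|_p\lesssim\|\nabla f\|_p$. Since $u_N$ increases to $u\in L^1_{\rm loc}$, it follows that $\partial_1u\in L^p$, that $\partial_1u_N\to\partial_1u$ weakly in $L^p$, and that \eqref{main} holds.

\subsection{Continuity}
Now take $w_j=\min\{1,2^{(j-J)/(4p)}\}$, and denote the right-hand side of \eqref{weighted} by $\mc E_J(f)$. This is a seminorm, it is $O(\|\nabla f\|_p)$, and it tends to zero as $J\to\infty$ by dominated convergence. By \eqref{weighted} and weak lower semicontinuity,
\begin{equation}\label{high}
\|(I-Q_{\le J})\,\partial_1M_{\mc B}f\|_p\lesssim\mc E_J(f).
\end{equation}

Let $f_n\to f$ in $W^{1,p}$, with $f_n\ge0$, and put $v_n=M_{\mc B}f_n-M_{\mc B}f$. By sublinearity and translation invariance,
$$|v_n|\le M^*(f_n-f)\qquad{\rm and}\qquad|\delta_hv_n|\le2M^*\delta_hf+M^*\delta_h(f_n-f).$$
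By \eqref{crude}, the first bound shows that $v_n\to0$ locally in measure. The second, with dominated convergence, then shows that $\|\delta_hv_n\|_p\to0$ for each $h$. It also gives $\|\delta_hv_n\|_p=O(1+|h|)$, uniformly in $n$. If $\Phi_J$ is the one-dimensional kernel of $Q_{\le J}$, then $\Phi_J'$ has mean zero and
$$\|Q_{\le J}\,\partial_1v_n\|_p\le\int_\R|\Phi_J'(t)|\,\|\delta_{te_1}v_n\|_p\,\d t\longrightarrow0\qquad(n\to\infty).$$
Together with \eqref{high}, this gives $\limsup_n\|\partial_1v_n\|_p\lesssim\mc E_J(f)$. Letting $J\to\infty$ completes the proof of Theorems \ref{Thm1} and \ref{Thm2}. \qed

\section{Sharpness}

\subsection{The exponent in Theorem \ref{Thm2}}\label{S71}
For each dyadic $r\ge2^{10}$, include in $\mc B$ the rotations of $[-r,r]\times[-1,1]$ by those integer multiples of $20/r$ that lie in $[-1,1]$. Let $f\ge0$ be smooth and supported in the unit disc, with integral $1$. Consider a point with $r/2+2<|x|<r-1$.

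If $\arg x$ is one of the angles used for $r$, then $M_{\mc B}f(x)\ge1/(4r)$. If $\arg x$ is midway between two consecutive such angles, then only rectangles of half-length at least $2r$ can meet the support of $f$, so $M_{\mc B}f(x)\le1/(8r)$. Hence the Lipschitz function $M_{\mc B}f$ has variation $\gtrsim1$ on each circle of this annulus. By H\"older's inequality, the integral of $|\nabla M_{\mc B}f|^p$ over the annulus is $\gtrsim r^{2-p}$. Thus $\nabla M_{\mc B}f\notin L^p$ for $1\le p\le2$.

\subsection{Proof of Theorem \ref{Thm3}}\label{S72}
Sufficiency in (i) is Theorem \ref{Thm2}. In (ii) the condition gives $M_{\mc B}\lesssim M$, and Kinnunen's argument applies \cite{HO}.

For necessity, put $k=d-2$ in (i), where we may assume $d\ge3$, and $k=d-1$ in (ii). Suppose that $\inf_{\mc B}a_{k+1}/a_1=0$. The best constant in \eqref{main} is the same for all dilates of $\mc B$. So it suffices to find test functions with $\|\nabla f\|_p$ arbitrarily small, and with $\|\nabla M_{\mc B'}f\|_p\gtrsim1$ for some dilate $\mc B'$.

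\subsubsection{A Besicovitch family}
We use the well-known digit construction; see \cite{Ke}. For $\epsilon\in\{0,1\}^n$ let
$$h_\epsilon(x)=x_2-\sum_{i=1}^n\epsilon_i2^{-i}\Big(x_1-\frac in\Big),\qquad T_\epsilon=\{0<x_1<1,\ |h_\epsilon|<2^{-n-1}\},$$
$$U_\epsilon=\{2<x_1<3,\ |h_\epsilon|<2^{-n-2},\ |x_i|<1\ {\rm for}\ i\ge3\}.$$
Looking at the first digit where $\epsilon$ and $\epsilon'$ differ, we see that
\begin{equation}\label{sep}
|h_\epsilon(x)-h_{\epsilon'}(x)|\ge2^{-n}\qquad(x_1\ge2,\ \epsilon\neq\epsilon').
\end{equation}
So the $U_\epsilon$ are disjoint, and their union $U$ has measure $2^{d-3}$. If $m-1\le nx_1\le m$, the terms of $h_\epsilon$ with $i>m$ range over an interval of length at most $3\cdot2^{-m}/n$. For such $x_1$, the values of $x_2$ occurring in $\bigcup T_\epsilon$ therefore have measure at most $3/n+2^{m-n}$. Hence the projection of $\bigcup T_\epsilon$ to the $(x_1,x_2)$-plane has area at most $5/n$.

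Choose smooth functions $0\le\varphi_\epsilon\le1$ of $(x_1,x_2)$, supported in $T_\epsilon$, and equal to $1$ when $\frac14\le x_1\le\frac34$ and $|h_\epsilon|\le2^{-n}/3$. Fix $\Theta\in C_c^\infty(\R^d)$ with $0\le\Theta\le1$ and $\Theta=1$ on $[-9,9]^d$.

\subsubsection{Crests and troughs}
Let $c=20^{-d}/2$ and $\eta=c/(32d)$. Fix a smooth $1$-periodic function $0\le\omega\le1$, with $\omega(0)=1$, supported within distance $\eta$ of $\Z$. For small $\delta>0$, put $\Psi_\epsilon=x_d/\delta$ in case (i), and $\Psi_\epsilon=h_\epsilon/\delta$ in case (ii). A point $x\in U_\epsilon$ is a \emph{crest} if $\Psi_\epsilon(x)\in\Z$, and a \emph{trough} if $\Psi_\epsilon(x)\in\frac12+\Z$.

The average of $\omega$ over an interval with an endpoint at $\frac12$ is at most $8\eta$. By \eqref{polar}, every convex body $C$ containing a trough of $U_\epsilon$ satisfies
\begin{equation}\label{trough}
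\fint_C\omega(\Psi_\epsilon)\le8d\eta=\frac c4.
\end{equation}

Given $n$ and $\delta$, we claim that there is a dilate $\mc B'$ of $\mc B$ with the following property. For each crest $x\in U_\epsilon$ there is $C\in x+\mc B'$ such that
\begin{equation}\label{crest}
C\subset[-9,9]^d,\qquad\omega(\Psi_\epsilon)\ge\tfrac34\ {\rm on}\ C,\qquad|C\cap\{\varphi_\epsilon=1\}|\ge2c\,|C|.
\end{equation}
Indeed, take a member of $\mc B$ with $\tau=a_{k+1}/a_1$ small, and dilate the family so that this member has diameter $5$. It lies within distance $O(\tau)$ of a $k$-plane containing one of its diameters. Let $z$ be the point with $z_1=\frac12$, $h_\epsilon(z)=h_\epsilon(x)$ and $z_i=x_i$ for $i\ge3$. Then $|z-x|<5$. Let $C$ be a congruent copy for which that diameter contains $x$ and $z$, and the $k$-plane is parallel to $z-x,e_3,\dots,e_{k+1}$. Both $h_\epsilon$ and $\Psi_\epsilon$ are constant on this plane. If $\tau$ is small in terms of $n$ and $\delta$, then $\omega(\Psi_\epsilon)\ge\frac34$ on $C$, and $\varphi_\epsilon=1$ on $z+\frac1{20}(C-z)$. This proves \eqref{crest}.

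In each case we construct $f$ so that, for $\delta$ small in terms of $n$, the values of $M_{\mc B'}f$ at crests exceed its values at troughs by at least $c\delta/2$. Crests and troughs alternate with spacing $\delta/2$ along lines parallel to $e_d$ in case (i), and to $e_2$ in case (ii). It then follows that $\int_U|\nabla M_{\mc B'}f|\gtrsim1$, and hence $\|\nabla M_{\mc B'}f\|_p\gtrsim1$.

\subsubsection{Case {\rm (i)}}
Let
$$f=\delta\,\Theta\,\Big(1-\prod_\epsilon(1-\varphi_\epsilon)\Big)\,\omega(x_d/\delta).$$
By \eqref{crest} and \eqref{trough}, $M_{\mc B'}f\ge c\delta$ at crests and $M_{\mc B'}f\le c\delta/4$ at troughs. On the other hand, $\|\nabla f\|_p\lesssim n^{-1/p}+O_n(\delta)$. Take $n$ large and then $\delta$ small.

\subsubsection{Case {\rm (ii)}}
Here we put a wave on each strip, as in Fefferman's work on the ball multiplier \cite{Fe}. Let $\bar\omega\le\frac14$ be the mean of $\omega$, and set
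$$W_\epsilon=\Theta\,\varphi_\epsilon\,\big(\omega(\Psi_\epsilon)-\bar\omega\big),\qquad f=\delta\Big(2^n\Theta+\sum_\epsilon W_\epsilon\Big)\ge0.$$
Up to an error $O_n(\delta)$ on the support of $\Theta$, the gradient of $f$ is
$$\sum_\epsilon\Theta\,\varphi_\epsilon\,\omega'(\Psi_\epsilon)\nabla h_\epsilon.$$
Each summand has squared $L^2$ norm $O(2^{-n})$. The inner products of distinct summands tend to zero with $\delta$, because $\omega'$ has mean zero and the $\nabla h_\epsilon$ are pairwise linearly independent. The sum is supported on a set of measure $O(1/n)$, so H\"older's inequality gives
$$\limsup_{\delta\to0}\|\nabla f\|_p\lesssim n^{\frac12-\frac1p}.$$
This tends to zero as $n\to\infty$, since $p<2$.

Let $x\in U_\epsilon$ and $\epsilon'\neq\epsilon$. By \eqref{sep}, $|h_{\epsilon'}(x)|\ge\frac34\,2^{-n}$. The support of $W_{\epsilon'}$ lies at distances between $1$ and $O(1)$ from $x$, and $|h_{\epsilon'}|\le\frac12\,2^{-n}$ on it. So $h_{\epsilon'}$ has slope $\gtrsim2^{-n}$, in absolute value, along each ray from $x$ that meets this support. Since $\omega-\bar\omega$ has a bounded primitive, an integration by parts in \eqref{polar} gives
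$$\fint_CW_{\epsilon'}=O_n(\delta)\qquad\text{for every convex body }C\ni x.$$
Note also that $W_\epsilon\le\omega(\Psi_\epsilon)$. By \eqref{crest} and \eqref{trough}, $\delta^{-1}M_{\mc B'}f$ is at least $2^n+c-O_n(\delta)$ at crests, and at most $2^n+c/4+O_n(\delta)$ at troughs. This completes the proof. \qed

\subsection{Concluding remarks}
In Sections \ref{S5} and \ref{S6} the geometry of $\mc B$ enters only through \eqref{SA}. Hence the boundedness and continuity in Theorem \ref{Thm2} hold for the maximal operator of any sequence of probability measures satisfying \eqref{SA}.

The example of \S\ref{S71} does not decide the case $p=2$ for $\mc K$, because it depends on forbidding small rotations of the rectangles. Our proof only translates the optimal set, in \eqref{key}. A proof that $\|\nabla\mc Kf\|_2\lesssim\|\nabla f\|_2$, if this is true, would have to use more of its extremality.

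\end{document}
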